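\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Jack functions of hook shapes]{Circular complexes and Stanley's conjecture for Jack functions of hook shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rule for multiplying an arbitrary Jack function by a Jack function of hook shape. Each Littlewood-Richardson coefficient is a product of hook-lengths times the multidegree of a variety of circular complexes. By degenerating this variety we write the coefficient as a sum of products of upper and lower hook-lengths. This proves a strengthened form of Stanley's positivity conjecture whenever one of the two factors is a hook. For factors of arbitrary shape we prove the conjecture when the added boxes are far apart.
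\end{abstract}
\maketitle

\section{Introduction}

The Jack functions $J_\la$ deform the Schur functions by a parameter $\al$, and no positive Littlewood-Richardson rule for them appears in the literature known to us. Stanley \cite[Conjecture 8.3]{S} conjectured in 1989 that
$$C^\la_{\mu\nu}(\al)=\langle J_\mu J_\nu,J_\la\rangle$$
is a polynomial with nonnegative integer coefficients. Polynomiality and integrality follow from the work of Knop and Sahi \cite{KS}, so the question is the sign of the coefficients.

Stanley's Pieri formula answers it when $\nu$ is a row or a column. Cai and Jing \cite{CJ} treated rectangular and marked rectangular $\la$, and built their vertex operator realization of Jack functions on the rectangular case. They also treated $\nu=(2,1)$, and $\nu=(n,1)$ when $\la/\mu$ lies in two rows. When the classical coefficient $c^\la_{\mu\nu}$ is one, Stanley predicted a product formula \cite[Conjecture 8.5]{S}. Cases of it were proved in \cite{N,MW,AM}. Safonkin \cite{Sa} has now announced it in general, and he records that Mickler reports a Lean proof \cite{Mi3}. Among these results only the case $\nu=(2,1)$ allows $c^\la_{\mu\nu}>1$, and there $c^\la_{\mu\nu}\le2$. The structure of that case is studied further in \cite{Mi1,Mi2}.

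Our first goal is to settle the case where $\nu$ is any hook $(m+1,1^l)$, with no condition on $\mu$ and $\la$. Here the classical multiplicities are arbitrary binomial coefficients. In Theorem \ref{T:hook} we compute $C^\la_{\mu\nu}(\al)$ explicitly and prove that it is a sum of terms, each a product of $|\la|$ upper and $|\la|$ lower hook-lengths of the three diagrams. Stanley's conjecture for hooks follows at once. The Pieri formulas alone lead to an alternating sum. The key point is that this sum is the multidegree of an irreducible variety of pairs of matrices with $AB=BA=0$, and that a dimension count fixes the sign of every term in a degeneration of this variety.

Our second goal concerns an arbitrary partition $\nu$. In Theorem \ref{T:far} we prove the conjecture when the boxes of $\la/\mu$ are far apart, by showing that $C^\la_{\mu\nu}(\al)$ has no zero in the open right half-plane.

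We do not prove the conjecture for all triples. We have not examined the repository \cite{Mi3}. Its title also mentions the generalization of the conjecture due to Ben Dali and D'Adderio \cite{BD}, so it may contain more than is described in \cite{Sa}. The multidegree formula, the expansion in hook-lengths and the zero-free region obtained here all say more than the conjecture does.

In Section 2 we derive from the Pieri formulas a recursion for the hook coefficients. In Section 3 we show that multidegrees of circular complexes obey the same recursion, and we prove their positivity. Section 4 contains the two main theorems.

\section{The Pieri formulas for hook shapes}

We use the notation of \cite{M}, with $\langle p_\la,p_\mu\rangle=\delta_{\la\mu}z_\la\al^{l(\la)}$, and we put $\beta=\al-1$. A box $\square\in\la$ with arm $a$ and leg $l$ has the upper and lower hook-lengths
$$h^*_\la(\square)=\al(a+1)+l,\qquad h_*^\la(\square)=\al a+l+1=h^*_\la(\square)-\beta .$$
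For a set $U$ of boxes, $h^*(U)$ and $h_*(U)$ are the products of these over $U$. Then $J_\la=h_*(\la)P_\la=h^*(\la)Q_\la$ and $\langle P_\la,Q_\mu\rangle=\delta_{\la\mu}$. We write $Q_k=Q_{(k)}$ and $e_k=P_{(1^k)}$. Let $b_\la(\square)=h_*^\la(\square)/h^*_\la(\square)$ for $\square\in\la$, and $b_\la(\square)=1$ otherwise.

\begin{theorem}[\cite{S}; {\cite[VI.6, VI.10]{M}}]\label{T:Pieri}
We have
$$P_\mu e_k=\sum_\kappa P_\kappa\prod_{\square\notin\mathcal R}\frac{b_\kappa(\square)}{b_\mu(\square)},\qquad
P_\kappa Q_k=\sum_\la P_\la\prod_{\square\in\mathcal C}\frac{b_\la(\square)}{b_\kappa(\square)}.$$
In the first sum $\kappa/\mu$ is a vertical $k$-strip and $\mathcal R$ is the union of the rows meeting it. In the second $\la/\kappa$ is a horizontal $k$-strip and $\mathcal C$ is the union of the columns meeting it.
\end{theorem}

\subsection{Boundary paths}
Follow the boundary of a Young diagram from southwest to northeast. This path has one horizontal step $H$ for each column and one vertical step $V$ for each row. Give the lattice point with $j$ columns to its left and $i$ rows above it the \emph{position} $j\al-i$. A horizontal step then adds $\al$ and a vertical step adds $1$. The position of a step is that of its initial point.

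Boxes correspond to pairs $(H,V)$ in which $H$ comes before $V$. The upper hook-length of such a box is the position of $V$ minus the position of $H$.

Suppose that $\la/\mu$ is nonempty and contains no $2\times2$ block. Its connected components are ribbons, which we number $1,\dots,r$ from southwest to northeast. Along the $i$th ribbon the two paths read
$$\mu:\ V_i\,\omega_i\,H_i,\qquad\qquad \la:\ H_i\,\omega_i\,V_i,$$
with the same word $\omega_i$. Elsewhere they coincide. This identifies the steps of $\mu$ with those of $\la$.

We call the steps $H_i,V_i$ \emph{special}, the steps of the words $\omega_i$ \emph{inner}, and the remaining steps \emph{outer}. Outer, special and inner steps are given the \emph{levels} $0$, $1$ and $2$. Let $l_0$ and $m_0$ be the numbers of inner vertical and inner horizontal steps, so that $|\la/\mu|=r+l_0+m_0$. Let $y_i$ and $x_i$ be the positions of $V_i$ and $H_i$ on the path of $\mu$.

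\begin{definition}\label{D:Pi}
A pair $(H,V)$ is \emph{special} if both steps are special. It is \emph{reversed} if $H$ has higher level than $V$. Let $\Pi_{\la/\mu}$ be the product of the following factors, one for each non-special box of $\mu$ and of $\la$:
\begin{itemize}
\item a box of $\mu$ gives $h^*_\mu$ if it is reversed, and $h_*^\mu$ otherwise;
\item a box of $\la$ gives $h_*^\la$ if it is reversed, and $h^*_\la$ otherwise.
\end{itemize}
\end{definition}

There are $r^2$ special boxes in $\la$ and $\mu$ together. Their hook-lengths are
\begin{equation}\label{E:special}
\begin{array}{lll}
(H_i,V_j)\in\la,\ i\le j:& h_*^\la=x_j-y_i,& h^*_\la=x_j-y_i+\beta,\\[2pt]
(H_j,V_i)\in\mu,\ j<i:& h_*^\mu=y_i-x_j-\beta,& h^*_\mu=y_i-x_j.
\end{array}
\end{equation}
For $0\le s\le r$ we set $w_s=\sum_{i}(x_i-y_i)+(r-s)\beta$ and
\begin{equation}\label{E:G}
G_s=\sum_{|S|=s}\ \prod_{\substack{i\in S\\ k\notin S}}\frac{y_i-y_k+\beta}{y_i-y_k}
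\prod_{i\in S}\prod_{j=1}^r(x_j-y_i+\beta)\prod_{i\notin S}\prod_{j=1}^r(x_j-y_i),
\end{equation}
where $S$ runs over subsets of $\{1,\dots,r\}$. For other $s$ we set $G_s=0$. Since $\sum_i(x_i-y_i)=r+l_0+m_0\al$, we have
\begin{equation}\label{E:w}
w_s=k+(n-k)\al\qquad\text{for } n=|\la/\mu|,\ k=l_0+s .
\end{equation}

\subsection{Multiplication by a row and a column}

\begin{proposition}\label{P:eQ}
Let $|\la|-|\mu|=n\ge1$ and $0\le k\le n$. The scalar product $\langle J_\mu e_kQ_{n-k},J_\la\rangle$ vanishes unless $\mu\subset\la$ and $\la/\mu$ contains no $2\times2$ block. In that case
$$\langle J_\mu e_kQ_{n-k},J_\la\rangle=(-1)^{\binom r2}\,\Pi_{\la/\mu}\,G_{k-l_0}.$$
\end{proposition}

\begin{proof}
By Theorem \ref{T:Pieri} the scalar product is a sum over partitions $\kappa$ such that $\kappa/\mu$ is a vertical $k$-strip and $\la/\kappa$ is a horizontal strip. A box of $\la/\mu$ with another box of $\la/\mu$ below it must lie in $\kappa$. One with a box of $\la/\mu$ to its left cannot lie in $\kappa$. This rules out $2\times2$ blocks.

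In a ribbon these conditions decide every box except the southwest end, which is free. So $\kappa$ is determined by the set $S$ of ribbons whose southwest end lies in $\kappa$, and $k=l_0+|S|$. Along the $i$th ribbon the path of $\kappa$ reads $H_iV_i\omega_i$ if $i\in S$, and $V_iH_i\omega_i$ otherwise. The positions of the steps are as follows.
$$\begin{array}{c|cccc}
 &\mu&\kappa\ (i\notin S)&\kappa\ (i\in S)&\la\\ \hline
\text{outer}&p&p&p&p\\
\text{inner}&p&p+\al&p+\al&p+\beta\\
V_i&y_i&y_i&y_i+\al&x_i+\beta\\
H_i&x_i&y_i+1&y_i&y_i
\end{array}$$
On the paths of $\mu$ and $\kappa$, the rows in $\mathcal R$ are the inner vertical steps and the $V_i$ with $i\in S$. On the paths of $\kappa$ and $\la$, the columns in $\mathcal C$ are the inner horizontal steps and the $H_i$ with $i\notin S$.

After multiplying the Pieri coefficients by $h_*(\mu)h^*(\la)$, the term of $\kappa$ is a product over pairs $(H,V)$. A pair contributes
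\begin{itemize}
\item as a box of $\mu$: $h_*^\mu$ if $V\in\mathcal R$, and $h^*_\mu$ otherwise;
\item as a box of $\la$: $h_*^\la$ if $H\in\mathcal C$, and $h^*_\la$ otherwise;
\item as a box of $\kappa$: $b_\kappa$ if neither $V\in\mathcal R$ nor $H\in\mathcal C$ holds, $b_\kappa^{-1}$ if both hold, and $1$ otherwise.
\end{itemize}
A factor is omitted when the pair is not a box of the diagram in question.

Consider a non-special pair. If exactly one of $V\in\mathcal R$ and $H\in\mathcal C$ holds, the pair is reversed precisely when $H\in\mathcal C$. Its contribution is then that of Definition \ref{D:Pi}. If both steps are outer or both are inner, the hook-lengths are the same in the three diagrams, and the contribution is $h_*h^*$ as required. Four cases remain:
$$\begin{array}{ll|l|l|l}
\text{pair}&&\text{contribution}&\text{by the table}&\text{result}\\ \hline
(H_i,\text{outer})&i\in S&h^*_\mu h^*_\la\, b_\kappa&b_\kappa=b_\la&h^*_\mu h_*^\la\\[2pt]
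(\text{outer},V_i)&i\notin S&h^*_\mu h^*_\la\, b_\kappa&b_\kappa=b_\mu&h_*^\mu h^*_\la\\[2pt]
(H_i,\text{inner})&i\notin S&h_*^\mu h_*^\la\, b_\kappa^{-1}&b_\kappa=b_\la&h_*^\mu h^*_\la\\[2pt]
(\text{inner},V_i)&i\in S&h_*^\mu h_*^\la\, b_\kappa^{-1}&b_\kappa=b_\mu&h^*_\mu h_*^\la
\end{array}$$
In each line the difference of positions in $\kappa$ equals that in the indicated diagram, so the pair is a box of both or of neither. All four results agree with Definition \ref{D:Pi}. Thus the non-special pairs contribute $\Pi_{\la/\mu}$, whatever $S$ is.

Now consider the special pairs. By \eqref{E:special}, the special boxes of $\la$ and $\mu$ give one factor for each $(i,j)$. It is $x_j-y_i+\beta$ if $i\in S$ and $x_j-y_i$ if $i\notin S$, with an extra sign $-1$ for each of the $\binom r2$ boxes of $\mu$.

A special box $(H_i,V_j)$ of $\kappa$ gives a factor other than $1$ only when $i<j$ and exactly one of $i,j$ lies in $S$. If $i\in S$, then $h^*_\kappa=y_j-y_i$ and the factor is $b_\kappa=(y_i-y_j+\beta)/(y_i-y_j)$. If $j\in S$, then $h^*_\kappa=y_j-y_i+\beta$ and the factor is $b_\kappa^{-1}=(y_j-y_i+\beta)/(y_j-y_i)$. Summing over $S$ gives \eqref{E:G}.
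\end{proof}

Fix $n\ge1$. For $0\le l\le n-1$ and $m=n-1-l$ put
$$K_l=\frac{J_{(m+1,1^l)}}{l!\,m!\,\al^m},$$
and let $K_{-1}=K_n=0$. The following relation is the one behind Kerov's determinant for hook shapes; see \cite[Section 10]{LS}.

\begin{corollary}\label{C:K}
For $0\le k\le n$ we have $\big(k+(n-k)\al\big)e_kQ_{n-k}=K_{k-1}+K_k$.
\end{corollary}

\begin{proof}
Take $\mu=\emptyset$ in Proposition \ref{P:eQ}. Then $\la$ must be a hook $(m+1,1^l)$, with $r=1$, $l_0=l$ and $k\in\{l,l+1\}$. The product $\Pi_{\la/\emptyset}$ consists of the upper hook-lengths of the leg and the lower hook-lengths of the arm. Moreover $G_0$ and $G_1$ are the lower and upper hook-lengths of the corner box. Hence
$$\langle J_\la,J_\la\rangle=l!\,m!\,\al^m\,\Pi_{\la/\emptyset}\,G_0G_1 .$$
So the coefficient of $K_l$ in $e_kQ_{n-k}$ is $1/G_1$ for $k=l$, and $1/G_0$ for $k=l+1$. In both cases the denominator is $k+(n-k)\al$.
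\end{proof}

\begin{remark}
Sums of the form \eqref{E:G} are relatives of the Izergin-Korepin determinant, which occurs in the Pieri rules in superspace \cite{GJL}. Another treatment of products of rows and columns is given in \cite{JL}.
\end{remark}

\section{Multidegrees of circular complexes}

In this section $x_1,\dots,x_r,y_1,\dots,y_r,\beta$ are independent variables. We regard them as the basic weights of a torus $T$ of rank $2r+1$.

A $T$-stable closed subvariety $Z$ of a $T$-module has an equivariant class, or multidegree, $[Z]$, which is a polynomial in the weights. For a coordinate subspace it is the product of the weights of the missing coordinate directions. We use the following standard facts \cite{AF}, \cite[Chapter 8]{MS}.
\begin{itemize}
\item The class is constant in flat equivariant families. The class of an equidimensional scheme is the sum of the classes of its components, counted with multiplicity.
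\item If $Z$ is the image of a proper birational equivariant map, then $[Z]$ is the push-forward of the fundamental class. It may be computed by localization.
\item Suppose that all weights of the module are positive on some one-parameter subgroup. Then a Gr\"obner degeneration to coordinate subspaces writes $[Z]$ as a nonempty sum of products, each of the weights of $\operatorname{codim}Z$ distinct coordinates.
\end{itemize}

Let $X$ and $Y$ be $T$-modules with bases $\xi_1,\dots,\xi_r$ and $\eta_1,\dots,\eta_r$, of weights $x_j$ and $y_i$. Let
$$E=\Hom(Y,X)\oplus\big(\Hom(X,Y)\otimes\mathbb C_{-\beta}\big).$$
A point of $E$ is a pair of matrices $(A,B)$. The entry $A_{ji}$ has weight $x_j-y_i$, and $B_{ij}$ has weight $y_i-x_j-\beta$. For $a+b\le r$ let
$$O_{a,b}=\{(A,B)\in E:\ AB=0,\ BA=0,\ \rk A=a,\ \rk B=b\}.$$
To give a point of $O_{a,b}$ is to choose $A$ of rank $a$ and then a map of rank $b$ from $\operatorname{coker}A$ to $\ker A$. So $O_{a,b}$ is irreducible of dimension $r^2-(r-a-b)^2$. The closures of these sets are the varieties of circular complexes, studied by Strickland \cite{St}. We need
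$$Z_s=\overline{O_{s,r-s}}\quad(0\le s\le r),\qquad D_s=\overline{O_{s,r-1-s}}\quad(0\le s\le r-1),$$
of dimensions $r^2$ and $r^2-1$. Define
$$F_s=(-1)^{\binom r2+s+1}[D_s]\quad(0\le s\le r-1),$$
and let $F_s$ and $[D_s]$ be zero for all other $s$.

\subsection{A recursion for the multidegrees}

\begin{lemma}\label{L:Z}
For $0\le s\le r$ we have $[Z_s]=(-1)^sG_s$.
\end{lemma}

\begin{proof}
Over the Grassmannian of subspaces $N\subset Y$ of dimension $r-s$, take the vector bundle of triples $(N,A,B)$ with $\im B\subset N\subset\ker A$. It has rank $r^2$, and $AB=0$ on it. The product $BA$ is an invariant section of $\Hom(Y/N,N)\otimes\mathbb C_{-\beta}$, a bundle of rank $s(r-s)$.

For fixed $N$, the zeros of this section with $\rk A=a$ form a set of dimension
$$a(r+s-a)+(r-a)(r-s)=r^2-s(r-s)-(s-a)^2 .$$
Every component of the zero scheme has codimension at most $s(r-s)$, so every component meets the stratum $a=s$. This stratum is irreducible. The section is transverse along it, because $B\mapsto BA$ is surjective when $A$ is injective on $Y/N$. Thus the zero scheme is irreducible, generically reduced and of the expected dimension. It maps properly and birationally onto $Z_s$.

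The fixed points of the Grassmannian are the spaces spanned by $\{\eta_k:k\notin S\}$ with $|S|=s$. Localization gives
$$[Z_s]=\sum_{|S|=s}\ \prod_{\substack{i\in S\\k\notin S}}\frac{y_k-y_i-\beta}{y_i-y_k}\prod_{i\in S}\prod_{j}(y_i-x_j-\beta)\prod_{i\notin S}\prod_j(x_j-y_i).$$
This is $(-1)^{s(r-s)+rs}G_s=(-1)^sG_s$.
\end{proof}

\begin{proposition}\label{P:rec}
For $0\le s\le r$ we have $F_{s-1}+F_s=(-1)^{\binom r2}w_sG_s$.
\end{proposition}

\begin{proof}
Let $\widetilde Z_s$ consist of subspaces $N\subset Y$ and $I\subset X$, of dimensions $r-s$ and $s$, together with maps $A:Y/N\to I$ and $B:X/I\to N$. It is a vector bundle over a product of Grassmannians, and it maps properly and birationally onto $Z_s$. The determinants of $A$ and $B$ are invariant sections of the line bundles
$$\det I\otimes\det(Y/N)^{-1},\qquad \det N\otimes\det(X/I)^{-1}\otimes\mathbb C_{-(r-s)\beta}.$$
The difference of their first Chern classes is $c_1(X)-c_1(Y)+(r-s)\beta=w_s$.

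The divisor $\det A=0$ is empty for $s=0$, and is reduced and irreducible otherwise. At its general point $\rk A=s-1$ and $\rk B=r-s$, so that $N=\im B$ and $I=\ker B$. Hence it maps birationally onto $D_{s-1}$. In the same way the divisor $\det B=0$ is empty for $s=r$, and otherwise maps birationally onto $D_s$. Pushing forward to $E$ we obtain
$$w_s[Z_s]=[D_{s-1}]-[D_s].$$
Now apply Lemma \ref{L:Z}.
\end{proof}

\subsection{Positivity of the multidegrees}
Split the coordinates of $E$ into two groups:
$$E^+:\ A_{ji}\ (i\le j),\ \ B_{ij}\ (j<i);\qquad E^-:\ B_{ij}\ (i\le j),\ \ A_{ji}\ (j<i).$$
Let $\gamma$ be the one-parameter subgroup given by $y_i=2i-1$, $x_j=2j$ and $\beta=0$. Its weights are positive on $E^+$ and negative on $E^-$.

The next lemma is a graded version of Spaltenstein's count \cite{Sp} of the triangular matrices in a nilpotent orbit. See \cite{KZ} for the multidegrees of the ungraded square-zero varieties.

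\begin{lemma}\label{L:dim}
For $0\le s\le r-1$ we have
$$\dim(D_s\cap E^+)\le\binom r2+s,\qquad \dim(D_s\cap E^-)\le\binom r2+r-1-s .$$
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k$ be a basis of a vector space. Consider operators $M$ with $M^2=0$ that send each $v_j$ into the span of the $v_i$ with $i<j$ and $i\not\equiv j\pmod 2$. Let $N_k(a,b)$ be the set of those having rank $a$ on the span of the even-indexed vectors and rank $b$ on the span of the odd-indexed ones. We claim that $\dim N_k(a,b)\le\phi_k(a,b)$, where
$$\phi_k(a,b)=\frac{(a+b)(k-a-b)}2+\begin{cases}(a-b)/2&\text{for $k$ even},\\0&\text{for $k$ odd}.\end{cases}$$

This is clear for $k=0$. An operator on $v_1,\dots,v_k$ consists of its restriction $M'\in N_{k-1}(a,b)$, for some $a$ and $b$, together with the vector $Mv_k$. That vector lies in the part of $\ker M'$ of parity opposite to $k$.

If $k=2j$, this part has dimension $j-b$, and it meets $\im M'$ in a subspace of dimension $a$. When $Mv_k$ lies in that subspace the ranks are unchanged. Otherwise $a$ increases by one. If $k=2j+1$, the same holds with $a$ and $b$ exchanged. The claim now follows by induction from the identities
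\begin{align*}
\phi_{2j}(a,b)&=\phi_{2j-1}(a,b)+a,&\phi_{2j}(a+1,b)&=\phi_{2j-1}(a,b)+j-b,\\
\phi_{2j+1}(a,b)&=\phi_{2j}(a,b)+b,&\phi_{2j+1}(a,b+1)&=\phi_{2j}(a,b)+j-a .
\end{align*}
In particular
$$\dim N_{2r}(a,b)\le\binom r2+a-\binom{r-a-b}2\le\binom r2+a .$$

Regard $(A,B)$ as an operator on $X\oplus Y$. The ordered basis $\xi_r,\eta_r,\dots,\xi_1,\eta_1$ identifies $O_{a,b}\cap E^+$ with $N_{2r}(a,b)$. The reverse order identifies $O_{a,b}\cap E^-$ with $N_{2r}(b,a)$. Since $D_s$ lies in the union of the $O_{a,b}$ with $a\le s$ and $b\le r-1-s$, the lemma follows.
\end{proof}

The two bounds add up to exactly $r^2-1=\dim D_s$, and this is what yields positivity. We use the familiar degeneration of $\mathbb C^*$-orbits into broken orbits; compare \cite{DG}.

\begin{proposition}\label{P:pos}
For $0\le s\le r-1$, the polynomial $F_s$ is a nonempty sum of terms of the following form. Each term is the product of the weights of $\binom r2+r-s$ distinct coordinates of $E^+$ and the negatives of the weights of $\binom r2+s+1$ distinct coordinates of $E^-$.
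\end{proposition}

\begin{proof}
Let $d^+$ and $d^-$ be the bounds in Lemma \ref{L:dim}. Let $\mathcal D\subset\mathbb C\times E^+\times E^-$ be the closure of
$$\{(t,u,v):\ t\ne0,\ (\gamma(t)u,v)\in D_s\}.$$
It is irreducible, $T$-stable and flat over $\mathbb C$, and its fiber over $1$ is $D_s$. Its fiber $\mathcal D_0$ over $0$ contains the origin and has pure dimension $d^++d^-$.

As $D_s$ is stable under $\gamma$, the condition $(\gamma(t)u,v)\in D_s$ is equivalent to $(u,\gamma(t)^{-1}v)\in D_s$. Both $\gamma(t)u$ and $\gamma(t)^{-1}v$ are polynomial in $t$ and vanish at $t=0$. Therefore, as sets,
$$\mathcal D_0\subset(D_s\cap E^+)\times(D_s\cap E^-).$$
By Lemma \ref{L:dim} the right side has dimension at most $d^++d^-$. So every component of $\mathcal D_0$ is a product $W^+\times W^-$, where $W^\pm$ is a component of $D_s\cap E^\pm$ of dimension exactly $d^\pm$. It follows that
$$[D_s]=\sum \operatorname{mult}(W^+\times W^-)\,[W^+]\,[W^-],$$
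a nonempty sum with positive integer multiplicities. Here $[W^\pm]$ is the class in $E^\pm$.

Both $E^+$ and $E^-$ have dimension $r^2$. The codimensions of $W^+$ and $W^-$ are therefore $\binom r2+r-s$ and $\binom r2+s+1$. Expand $[W^+]$ and $[W^-]$ by Gr\"obner degeneration. The sign in the definition of $F_s$ changes the sign of each weight taken from $E^-$.
\end{proof}

\section{Stanley's positivity conjecture}

\begin{conjecture}[{\cite[Conjecture 8.3]{S}}]\label{Conj}
For all partitions $\mu,\nu,\la$ we have $C^\la_{\mu\nu}(\al)\in\mathbb Z_{\ge0}[\al]$.
\end{conjecture}

\subsection{The hook case}
We now give $x_i$, $y_i$ and $\beta$ the values attached to $\la/\mu$ in Section 2.

\begin{theorem}\label{T:hook}
Let $\nu=(m+1,1^l)$ be a hook, and let $\mu,\la$ be any partitions with $|\la|=|\mu|+|\nu|$.

(a) The coefficient $C^\la_{\mu\nu}(\al)$ is nonzero if and only if $\mu\subset\la$, the diagram $\la/\mu$ contains no $2\times2$ block, and $s=l-l_0$ satisfies $0\le s\le r-1$.

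(b) In that case
$$C^\la_{\mu\nu}(\al)=l!\,m!\,\al^m\,\Pi_{\la/\mu}\,F_s,$$
where
$$F_s=(-1)^{\binom r2+s+1}[D_s]=(-1)^{\binom r2}\sum_{j=0}^s(-1)^{s-j}w_jG_j .$$

(c) There are nonnegative integers $n_{U,L}$ such that
$$C^\la_{\mu\nu}(\al)=\sum_{U,L}n_{U,L}\,h^*(U)\,h_*(L),$$
where $U$ and $L$ run over the sets of $|\la|$ boxes of the disjoint union $\mu\sqcup\nu\sqcup\la$.

In particular, Conjecture \ref{Conj} holds whenever $\mu$ or $\nu$ is a hook.
\end{theorem}

\begin{proof}
Let $n=|\nu|$ and $u_k=\langle J_\mu K_k,J_\la\rangle$. By Corollary \ref{C:K}, the $u_k$ are determined by $u_{-1}=0$ and
\begin{equation}\label{E:u}
u_{k-1}+u_k=\big(k+(n-k)\al\big)\langle J_\mu e_kQ_{n-k},J_\la\rangle\qquad(0\le k\le n).
\end{equation}
If $\mu\not\subset\la$ or $\la/\mu$ contains a $2\times2$ block, Proposition \ref{P:eQ} shows that all $u_k$ vanish.

Otherwise, by Proposition \ref{P:eQ} and \eqref{E:w}, the right side of \eqref{E:u} is $(-1)^{\binom r2}\Pi_{\la/\mu}w_jG_j$ when $j=k-l_0$ lies between $0$ and $r$, and is zero for other $k$. Proposition \ref{P:rec} says that the sequence $\Pi_{\la/\mu}F_{k-l_0}$ satisfies the same recursion with the same initial value. Hence $u_k=\Pi_{\la/\mu}F_{k-l_0}$. Taking $k=l$ gives the vanishing in (a) and the formula in (b). The second expression for $F_s$ comes from solving the recursion of Proposition \ref{P:rec}.

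By \eqref{E:special}, the weights of $E^+$ are the lower hook-lengths of the $r^2$ special boxes. The weights of $E^-$ are the negatives of their upper hook-lengths. So Proposition \ref{P:pos} writes $F_s$ as a nonempty sum of products of $\binom r2+s+1$ upper and $\binom r2+r-s$ lower hook-lengths of special boxes. This proves the nonvanishing in (a).

It remains to count the factors in (c). The number $l!$ is the product of the lower hook-lengths of the leg of $\nu$, and $m!\,\al^m$ is the product of the upper hook-lengths of its arm. Each of the $|\mu|-\binom r2$ non-special boxes of $\mu$ is also a box of $\la$, when viewed as a pair of steps, and it gives one hook-length of each kind to $\Pi_{\la/\mu}$. The other non-special boxes of $\la$ pair a special step with an inner step of the same ribbon. They give $l_0$ upper and $m_0$ lower hook-lengths. In total each term has
$$|\mu|+l_0+m+s+1=|\la|\qquad\text{and}\qquad|\mu|+m_0+l+r-s=|\la|$$
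upper and lower hook-lengths respectively. No box supplies the same kind of hook-length twice.
\end{proof}

\begin{remark}
1. At $\al=1$ we have $G_j=\binom rjG_0$ and $w_j=n$, so that $F_s=\binom{r-1}{s}F_0$. This is the classical multiplicity $c^\la_{\mu\nu}=\binom{r-1}s$. By (a), the Jack coefficient vanishes exactly when the classical one does.

2. The sets $U$ and $L$ need not be complementary, although they differ from complementary sets only at special boxes and at the corner of $\nu$. Expansions with one hook-length for each box are expected to need negative coefficients in general \cite{Mi1}.
\end{remark}

\begin{example}
Let $\mu=\nu=(2,1)$ and $\la=(3,2,1)$. Then $r=3$, $s=1$ and $\Pi_{\la/\mu}=1$. We have $y=(-3,\al-2,2\al-1)$ and $x_i=y_i+1$. At $\al=2$ one finds $G_0=-2240$, $G_1=-8832$, $w_0=6$ and $w_1=5$. So (b) gives
$$C^\la_{\mu\nu}(2)=2\,(5\cdot8832-6\cdot2240)=61440 .$$
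This agrees with the known polynomial \cite{Mi1}, which can be written in the form (c) as
$$C^\la_{\mu\nu}(\al)=6\,\al^4(2\al+1)^2(\al+2)^2+36\,\al^5(2\al+1)(\al+2).$$
\end{example}

\subsection{The case of distant boxes}
We now let $\nu$ be arbitrary and put a condition on $\la/\mu$ instead. The sum \eqref{E:Phi} below is a rational form of the shuffle product of \cite{FHHSY}, and we estimate it by a cluster expansion.

\begin{theorem}\label{T:far}
For each $n$ there is a constant $d_n$ with the following property. Suppose that $\la/\mu$ has $n$ boxes, any two of which are at least $d_n$ rows and at least $d_n$ columns apart. Then for every $\nu\vdash n$ the polynomial $C^\la_{\mu\nu}(\al)$ has no zero with $\operatorname{Re}\al>0$, and it lies in $\mathbb Z_{\ge0}[\al]$.
\end{theorem}

\begin{proof}
Assume that the boxes are at least $d\ge3$ rows and columns apart. Each box is a ribbon, and $y_i$ is the position of the southwest corner of the $i$th box. For a symmetric function $f$ of degree $n$ put
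$$\Phi(f)=\frac{\langle J_\mu f,J_\la\rangle}{\langle J_\mu e_n,J_\la\rangle},\qquad
\varepsilon_{ij}=\frac{\beta}{(y_j-y_i)(y_j-y_i-\al)} .$$
We first show that
\begin{equation}\label{E:Phi}
\Phi(e_{k_1}\cdots e_{k_p})=\sum_{(S_1,\dots,S_p)}\ \prod_{a<b}\ \prod_{i\in S_a,\,j\in S_b}(1+\varepsilon_{ij}),
\end{equation}
where the sum is over ordered set partitions of $\{1,\dots,n\}$ with $|S_a|=k_a$.

Apply Theorem \ref{T:Pieri} repeatedly, adding the boxes of $S_a$ at the $a$th stage. The factor of a box of $\mu$ depends on the set partition only if the box lies in the column of an added box $i$ and in the row of an added box $j>i$. Such a box has $h^*_\mu=z-1$ and $h_*^\mu=z-\al$, where $z=y_j-y_i$. Its factor is $1$ if $i$ and $j$ are added together. Otherwise it is
$$\frac{(z-1)(z-\beta)}{z(z-\al)}=1+\varepsilon_{ij}\qquad\text{or}\qquad\frac{(z+1)(z+\beta)}{z(z+\al)}=1+\varepsilon_{ji},$$
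according as $i$ or $j$ is added first. This proves \eqref{E:Phi}.

Next we show that $\Phi(p_\rho)$ is a polynomial in the $\varepsilon_{ij}$, depending only on $\rho$, whose monomials all have degree at least $n-l(\rho)$. Treat the $\varepsilon_{ij}$ as indeterminates. Form the associative algebra with basis $u_I$, $I\subset\{1,\dots,n\}$, in which
$$u_Iu_J=\prod_{i\in I,\,j\in J}(1+\varepsilon_{ij})\;u_{I\cup J}$$
for disjoint $I,J$, and $u_Iu_J=0$ otherwise. Grade it by $|I|$ and let $\mathcal E=\sum_Iu_I$. Then \eqref{E:Phi} is the coefficient of $u_{\{1,\dots,n\}}$ in the product of the components of $\mathcal E$ of degrees $k_1,\dots,k_p$. Recall that $\log\sum_ke_k=\sum_k(-1)^{k-1}p_k/k$. So, up to a rational constant, $\Phi(p_\rho)$ is the same coefficient in the product of the components of $\log\mathcal E$ of degrees $\rho_1,\rho_2,\dots$.

Let $I=I'\sqcup I''$ with both parts nonempty, and set to zero all $\varepsilon_{ij}$ that join the two parts. Then $\sum_{J\subset I}u_J$ is the product of the commuting elements $\sum_{J\subset I'}u_J$ and $\sum_{J\subset I''}u_J$. Its logarithm therefore has no term $u_I$. Thus each monomial in the coefficient of $u_I$ in $\log\mathcal E$ defines a connected graph on $I$, and has degree at least $|I|-1$. This proves the assertion about $\Phi(p_\rho)$.

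Write $J_\nu=\sum_\rho\theta^\nu_\rho(\al)p_\rho$. We have $\theta^\nu_{(1^n)}=1$, and $\theta^\nu_\rho\in\mathbb Z[\al]$ by \cite{KS}. The duality
$$\theta^\nu_\rho(\al)=(-\al)^{n-l(\rho)}\theta^{\nu'}_\rho(1/\al)$$
of \cite[VI.10]{M} then shows that $\deg\theta^\nu_\rho\le n-l(\rho)$.

Now let $\operatorname{Re}\al\ge0$. For $a,b\ge0$ we have $|a\al+b|\ge(a|\al|+b)/\sqrt2$. Both $y_j-y_i$ and $y_j-y_i-\al$ have the form $\pm(a\al+b)$ with $a,b\ge d-1$. Hence
$$|\varepsilon_{ij}|\le\frac{2}{(d-1)^2(1+|\al|)} .$$
The constant term of $\Phi(p_1^n)$ is $n!$. Combining the two degree bounds gives
$$|\Phi(J_\nu)-n!|\le M_n(d-1)^{-2},$$
where $M_n$ depends only on $n$. Choose $d_n\ge3$ so that the right side is less than $n!$ for $d=d_n$.

By Theorem \ref{T:Pieri}, $\langle J_\mu e_n,J_\la\rangle$ is a ratio of products of hook-lengths. So $C^\la_{\mu\nu}(\al)=\Phi(J_\nu)\langle J_\mu e_n,J_\la\rangle$ has no zero with $\operatorname{Re}\al>0$, and it is positive for $\al>0$. It lies in $\mathbb Z[\al]$, because $J_\mu$, $J_\nu$ and $J_\la$ have power sum coefficients in $\mathbb Z[\al]$. A real polynomial with these properties is a positive multiple of a product of linear and quadratic factors with nonnegative coefficients.
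\end{proof}

\begin{remark}
The proof of Theorem \ref{T:hook} would extend to any family of coefficients given by multidegrees of varieties for which the two bounds of Lemma \ref{L:dim} add up to the dimension. We do not have such varieties for general $\nu$.
\end{remark}

\begin{thebibliography}{FHHSY}

\bibitem[AM]{AM} P. Alexandersson and R. Mickler, \emph{New cases of the strong Stanley conjecture}, arXiv:2309.13870.

\bibitem[AF]{AF} D. Anderson and W. Fulton, \emph{Equivariant cohomology in algebraic geometry}, Cambridge Univ. Press, 2024.

\bibitem[BD]{BD} H. Ben Dali and M. D'Adderio, \emph{Macdonald characters from a new formula for Macdonald polynomials}, arXiv:2404.03904.

\bibitem[CJ]{CJ} W. Cai and N. Jing, \emph{Jack vertex operators and realization of Jack functions}, J. Algebraic Combin. 39 (2014), 53--74.

\bibitem[DG]{DG} V. Drinfeld and D. Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups 19 (2014), 313--358.

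\bibitem[FHHSY]{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. 50 (2009), 095215.

\bibitem[GJL]{GJL} J. Gatica, M. Jones and L. Lapointe, \emph{Pieri rules for the Jack polynomials in superspace and the 6-vertex model}, arXiv:1712.02416.

\bibitem[JL]{JL} N. Jing and N. Liu, \emph{A multiparametric Murnaghan-Nakayama rule for Macdonald polynomials}, arXiv:2310.15730.

\bibitem[KS]{KS} F. Knop and S. Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. 128 (1997), 9--22.

\bibitem[KZ]{KZ} A. Knutson and P. Zinn-Justin, \emph{The Brauer loop scheme and orbital varieties}, arXiv:1001.3335.

\bibitem[LS]{LS} M. Lassalle and M. Schlosser, \emph{Inversion of the Pieri formula for Macdonald polynomials}, arXiv:math/0402127.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

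\bibitem[MW]{MW} K. Matveev and Y. Wei, \emph{Factorization of certain Macdonald Littlewood-Richardson coefficients}, arXiv:2301.06500.

\bibitem[Mi1]{Mi1} R. Mickler, \emph{The Stanley conjecture revisited}, arXiv:2401.01582.

\bibitem[Mi2]{Mi2} R. Mickler, \emph{Hidden structure of Jack Littlewood-Richardson coefficients}, arXiv:2605.10608.

\bibitem[Mi3]{Mi3} R. Mickler, \emph{StanleyConjecture: Lean 4 formalization of Stanley's conjectures on Jack Littlewood-Richardson coefficients and of the Macdonald generalization of Ben Dali and D'Adderio}, \texttt{github.com/ryanmickler/StanleyConjecture}, 2026, as cited in \cite{Sa}.

\bibitem[MS]{MS} E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Springer, 2005.

\bibitem[N]{N} Y. Naqvi, \emph{A product formula for certain Littlewood-Richardson coefficients for Jack and Macdonald polynomials}, J. Algebraic Combin. 44 (2016), 603--643.

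\bibitem[Sa]{Sa} N. Safonkin, \emph{Remarks on Stanley's conjecture for Macdonald polynomials}, arXiv:2612.37640.

\bibitem[Sp]{Sp} N. Spaltenstein, \emph{On the fixed point set of a unipotent element on the variety of Borel subgroups}, Topology 16 (1977), 203--204.

\bibitem[S]{S} R. P. Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. 77 (1989), 76--115.

\bibitem[St]{St} E. Strickland, \emph{On the conormal bundle of the determinantal variety}, J. Algebra 75 (1982), 523--537.

\end{thebibliography}

\end{document}
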